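# Inference on variance components without normality, for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without normality, the covariance matrix of the restricted maximum likelihood (REML) score depends on fourth cumulants of unobserved effects. Jiang (2005) estimated this quasi-information matrix under combinatorial conditions on the design. We construct an explicit estimator that is consistent for every design in which the score has diverging effective rank $r$. The effects may be skewed, non-identically distributed and vector valued. With eight moments the relative error is $O_P(r^{-1/3})$, and no estimator has a better worst-case rate. We obtain asymptotically exact confidence sets without normality, uniformly up to the boundary of the parameter space. At interior parameters, such inference is possible if and only if the variance components can be consistently estimated in the Gaussian model.

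## 1. The problem and previous results

We write $|\cdot|$ for the Euclidean norm of a vector or tensor. The operator, Frobenius and trace norms of a matrix are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

Consider the mixed linear model

$$
Y=X\beta+\sum_{t=0}^s\sum_{i=1}^{m_t}Z_{ti}\alpha_{ti},\qquad \alpha_{ti}=\Sigma_t^{1/2}\xi_{ti}\in\mathbb R^{q_t}. \tag{1}
$$

The matrices $X$ and $Z_{ti}$ are known, and the errors are included as the factor $t=0$. The parameter is $\theta=(\Sigma_0,\dots,\Sigma_s)\in\mathbb R^k$, with $\Sigma_t\succeq0$. In limits, $s$ and the $q_t$ are fixed, and everything else may vary. Put $q=\max_t q_t$.

**Assumption A.** The $\xi_{ti}$ are independent, with mean zero and identity covariance. The variables $|\xi_{ti}|^4$ are uniformly integrable. For a fixed $c_*>0$ and every symmetric $H$, $\operatorname{Var}(\xi_{ti}'H\xi_{ti})\ge c_*\|H\|_F^2$.

For scalar effects with one fixed law per factor, this is Jiang's condition $0<\operatorname{Var}(\alpha_{t1}^2)<\infty$.

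Let the $n$ columns of $Q$ be a basis of $\ker X'$, and let $z=Q'Y$. The covariance of $z$ is

$$
V(\theta)=\sum_tV_t(\Sigma_t),\qquad V_t(\Sigma)=\sum_iQ'Z_{ti}\Sigma Z_{ti}'Q .
$$

We assume that the linear map $V(\cdot)$ is injective and that the true parameter lies in $\Theta^+=\{\theta\in\mathbb R^k:V(\theta)\succ0\}$. For $\theta\in\Theta^+$ and $h\in\mathbb R^k$, put

$$
y_\theta=V(\theta)^{-1/2}z,\qquad A_\theta(h)=V(\theta)^{-1/2}V(h)V(\theta)^{-1/2},\qquad |h|_\theta=\|A_\theta(h)\|_F .
$$

The Gaussian restricted log-likelihood is $\ell(\theta)=-\frac12\log\det V(\theta)-\frac12|y_\theta|^2$. Its score $S$ and Gaussian information $G$ satisfy

$$
h'S(\theta)=\tfrac12\{y_\theta'A_\theta(h)y_\theta-\operatorname{tr}A_\theta(h)\},\qquad h'G(\theta)h=\tfrac12|h|_\theta^2 .
$$

The *effective rank* of a nonzero symmetric matrix $B$ is $r(B)=\|B\|_F^2/\|B\|^2$. That of the model is

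$$
r(\theta)=\min_{h\ne0}r(A_\theta(h)).
$$

The asymptotic covariance of the REML estimator is $\Omega=G^{-1}\mathcal IG^{-1}$, where $\mathcal I=\operatorname{Cov}S(\theta)$ is the *quasi-information*. The problem is to estimate $\mathcal I$ from the single vector $z$.

**Results without normality.** Jiang [1] proved asymptotic normality of REML for general designs. His partially observed quasi-information matrix, POQUIM [2], is to my knowledge the most general estimator of $\mathcal I$ with a consistency proof. That proof requires:

- scalar effects, identically distributed within each factor;
- an interior parameter;
- bounded rows of $X$, and random-effect design rows bounded in $\ell^1$;
- summability conditions over quadruples and octuples of observations.

POQUIM needs some restriction on the design. Jiang writes the scores as $u'B_ju-b_j$ and averages $B_j\otimes B_k$ over index quadruples with the same symbolic fourth cumulant. If one factor has a generic dense design, these classes are just permutation orbits. His formula (13) then gives the estimate $(\hat u'\hat B_j\hat u)(\hat u'\hat B_k\hat u)-\hat b_j\hat b_k$, which is zero at every root of the REML equations.

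Other work estimates fourth moments in particular designs: those with suitable orthogonal decompositions [3], clustered designs [4, 5], and two-factor crossed designs [6, 7]. Dicker and Erdogdu [8] give normal approximations for dense designs, with a variance that depends on the fourth moments.

**Results with normality.** Ekvall and Bottai [9] and Shedden and Ekvall [10] obtain uniformly valid score-based confidence sets, including near the boundary. Their condition is $r(\theta)\to\infty$; their $\bar a$ is $r^{-1/2}$.

**What is new.** We show that this same condition suffices in model (1) without normality. The main contributions are the estimator, its design-free error bound (Theorem 1) and the matching lower bound (Theorem 2). Theorem 3 and Corollary 4 give the consequences for inference.

## 2. Results

### 2.1 The variance of a quadratic form

Suppose that we observe one vector

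$$
y=\sum_{l=1}^mW_l\eta_l\in\mathbb R^n,\qquad U_l:=W_lW_l',\qquad \sum_lU_l\preceq I. \tag{2}
$$

The $n\times q$ matrices $W_l$ are known. The $\eta_l$ are independent and centered, with $E|\eta_l|^4\le\mu$. Their number $m$ is unrestricted, and each may have its own law. Let $V=\operatorname{Cov}y$. We want to estimate $v(B)=\operatorname{Var}(y'By)$ for a symmetric matrix $B$.

For a polynomial $p$ of degree at most four, its Wick (Hermite) transform is

$$
[p]_V=e^{-L_V/2}p=p-\tfrac12L_Vp+\tfrac18L_V^2p,\qquad L_V=\sum_{i,j}V_{ij}\partial_i\partial_j .
$$

Suppose first that $\|B\|=1$. Put $\varepsilon=r(B)^{-1/3}$, and define operators on $\mathbb R^n\otimes\mathbb R^n$ by

$$
\mathcal T=\sum_l\{U_l\otimes U_l+(BU_lB)\otimes(BU_lB)\},\qquad R=\mathcal T(\mathcal T+\varepsilon^2I)^{-1}.
$$

The estimator is

$$
\hat v(B;V)=2\operatorname{tr}(BVBV)+[f]_V(y),\qquad f(x)=\langle R(x\otimes x),\,Bx\otimes Bx\rangle. \tag{3}
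$$

Extend it to all $B$ by $\hat v(tB;V)=t^2\hat v(B;V)$.

The choice $R=0$ would give the Gaussian variance formula. The choice $R=I$ would give an unbiased but inconsistent estimator. Thus (3) is a spectral version of Jiang's idea of observing only part of the information.

To compute it, write $\mathcal T=DD'$. The $2q^2m$ columns of $D$ are the vectors $w\otimes\tilde w$ and $Bw\otimes B\tilde w$, where $w,\tilde w$ are columns of the same $W_l$. Then $R=D(D'D+\varepsilon^2I)^{-1}D'$, so one matrix inversion of order $2q^2m$ suffices. For $q=1$, $D'D$ is the Hadamard square of a Gram matrix, as in Rao's estimator of heteroscedastic variances [11].

**Theorem 1.** *In model (2), let $r=r(B)$. Constants $C$ below depend only on $q$ and the stated moment bounds.*

*(a) If $E|\eta_l|^8\le\mu_8$ for all $l$, then*

$$
\|\hat v(B;V)-v(B)\|_{L^2}\le C\|B\|_F^2\,r^{-1/3}.
$$

*(b) With fourth moments only, put $\omega(\lambda)=\max_lE\big[|\eta_l|^4\mathbf 1\{|\eta_l|>\lambda\}\big]$. For every $\lambda\ge1$,*

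$$
E|\hat v(B;V)-v(B)|\le C\|B\|_F^2\{\lambda^2r^{-1/3}+\omega(\lambda)\}.
$$

*(c) For every deterministic symmetric $\Delta$,*

$$
\|\hat v(B;V+\Delta)-\hat v(B;V)\|_{L^2}\le C\|B\|_F^2\,r^{-1/3}\big(\|\Delta\|_F+\|\Delta\|_F^2\big).
$$

The fourth cumulants themselves need not be identifiable. The exponent $1/3$ is optimal, even with known variance components and identically distributed effects.

**Theorem 2.** *For every $n\ge2$ there is a model $Y=Z\alpha+e\in\mathbb R^{2n}$, with $\theta=(\sigma_0^2,\sigma_1^2)=(1,1)$ and $r(\theta)=n$, that has the following property. Let $e\sim N(0,I)$. Let the $\alpha_i$ be i.i.d. standard normal under $P_0$ and i.i.d. uniform on $[-\sqrt3,\sqrt3]$ under $P_1$. Let $I_j$ be the variance under $P_j$ of the score for $\sigma_1^2$. Then every estimator $\hat I$ satisfies*

$$
\max_{j=0,1}P_j\Big(|\hat I/I_j-1|\ge\tfrac1{30}n^{-1/3}\Big)\ge\tfrac14 .
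$$

### 2.2 Inference in mixed models

For $\theta\in\Theta^+$, let $\bar\Sigma_t$ maximize $\det\Sigma$ over the compact convex set $\{\Sigma\succeq0:V_t(\Sigma)\preceq V(\theta)\}$. For scalar effects this is the reciprocal of a largest eigenvalue. Using $\bar\Sigma_t$ keeps a factor in the estimator even when its estimated variance is zero. Set

$$
W_{ti}=(s+1)^{-1/2}V(\theta)^{-1/2}Q'Z_{ti}\bar\Sigma_t^{1/2},
$$

padded with zero columns if $q_t<q$. Then $\sum_{t,i} W_{ti}W_{ti}'\preceq I$.

Let $B_j=\frac12A_\theta(G(\theta)^{-1/2}e_j)$, where $e_1,\dots,e_k$ is the standard basis. Apply (3) to $y_\theta$ and the matrices $W_{ti}$, and put

$$
\hat J_{ij}(\theta)=\tfrac14\{\hat v(B_i+B_j;I)-\hat v(B_i-B_j;I)\},\qquad
\hat{\mathcal I}(\theta)=G(\theta)^{1/2}\hat J(\theta)G(\theta)^{1/2}.
$$

When plugging in an estimate of $\theta$, we use Le Cam's rounding device [12, §5.7]. Fix a maximal $1$-separated subset $\mathcal N$ of $\Theta^+$ for the distance $d(\theta_1,\theta_2)=\|\log A_{\theta_1}(\theta_2)\|_F$. To *round* a point is to replace it by a point of $\mathcal N$ within distance $1$.

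Call an estimator $\tilde\theta$ *rate-consistent* if $|\tilde\theta-\theta|_\theta=O_P(1)$. Statistics below may be defined arbitrarily on events whose probability tends to zero.

**Theorem 3.** *Consider any sequence of models (1) that satisfies Assumption A and $r(\theta)\to\infty$. The true parameter may vary and may lie on the boundary.*

*(a) We have $\mathcal I^{-1/2}\hat{\mathcal I}(\theta)\mathcal I^{-1/2}\to I$ in probability, and*

$$
S(\theta)'\hat{\mathcal I}(\theta)^{-1}S(\theta)\Rightarrow\chi_k^2 .
$$

*(b) With probability tending to one, the REML equations have a rate-consistent root in $\Theta^+$. Let $\hat\theta$ be any such root, or let $\hat\theta=\tilde\theta+G(\tilde\theta)^{-1}S(\tilde\theta)$ for any rate-consistent $\tilde\theta$. Round $\hat\theta$ to $\theta^*$ and put $\hat\Omega=G(\theta^*)^{-1}\hat{\mathcal I}(\theta^*)G(\theta^*)^{-1}$. Then $\Omega^{-1/2}\hat\Omega\Omega^{-1/2}\to I$ in probability. Moreover, for any deterministic sequence of vectors $a\ne0$,*

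$$
(\hat\theta-\theta)'\hat\Omega^{-1}(\hat\theta-\theta)\Rightarrow\chi_k^2,\qquad
\frac{a'(\hat\theta-\theta)}{(a'\hat\Omega a)^{1/2}}\Rightarrow N(0,1).
$$

*(c) If the $\xi_{ti}$ have bounded eighth moments, both matrix convergences hold at rate $O_P(r(\theta)^{-1/3})$.*

Because the theorem holds along every sequence, inverting the test in (a) gives confidence regions whose coverage converges uniformly. The uniformity is over parameter sets on which $\inf r(\theta)\to\infty$, and over distributions that satisfy Assumption A uniformly. Part (b) gives intervals for single components, even with nuisance parameters on the boundary. It also covers ratios such as heritability, because the hypothesis $a'\theta/b'\theta=\rho$ is linear.

For the last result, let $\Theta^\circ=\{\theta:\text{all }\Sigma_t\succ0\}$ and $\theta^\circ=(I,\dots,I)$.

**Corollary 4.** *For any sequence of designs, the following are equivalent.*

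1. *Some estimator based on $z$ is consistent at every fixed $\theta\in\Theta^\circ$ when all effects are Gaussian.*
2. *$\lambda_{\min}G(\theta^\circ)\to\infty$.*
3. *There are statistics $\hat\theta$ and $\hat\Omega\succ0$, based on $z$, such that $\hat\Omega\to0$ in probability and $(\hat\theta-\theta)'\hat\Omega^{-1}(\hat\theta-\theta)\Rightarrow\chi_k^2$, for every fixed $\theta\in\Theta^\circ$ and all distributions satisfying Assumption A.*

## 3. Proof of Theorem 1

By homogeneity, assume $\|B\|=1$, so that $\|B\|_F^2=r\ge1$. Let $c$ be the symmetrization of the four-linear form

$$
(x_1,x_2,x_3,x_4)\mapsto\langle R(x_1\otimes x_2),Bx_3\otimes Bx_4\rangle .
$$

Thus $f(x)=c(x,x,x,x)$. Let $c^0$ be the same form with $R$ replaced by $I$.

### 3.1 A deterministic lemma

**Lemma 5.** *For each $l$, let $x_{l1},\dots,x_{l4}$ be any columns of $W_l$. Let $u$ and $u_1,\dots,u_m$ be unit vectors. Then*

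$$
\begin{aligned}
&\text{(i)}&&|c|^2\le qr/\varepsilon,\\
&\text{(ii)}&&\textstyle\sum_l|(c-c^0)(x_{l1},x_{l2},x_{l3},x_{l4})|\le\varepsilon r/2,\\
&\text{(iii)}&&\textstyle\sum_l|c(x_{l1},x_{l2},x_{l3},u_l)|\le2qr,\\
&\text{(iv)}&&\textstyle\sum_l|c(x_{l1},x_{l2},x_{l3},u)|\le3\sqrt{qr/\varepsilon}.
\end{aligned}
$$

These bounds will control variance, bias, heavy tails and skewness, respectively.

*Proof.* Put $\mathsf B=B\otimes B$ and $\beta_l=\|BW_l\|_F^2$. Then $\sum_l\beta_l\le r$.

The trace norm of a matrix is at most the sum of the norms of its columns. Also, $\mathsf BD$ and $\mathsf B\mathcal T^{1/2}$ have the same nonzero singular values. With $w$ ranging over the columns of $W_l$, we get

$$
\|\mathsf B\mathcal T^{1/2}\|_1=\|\mathsf BD\|_1\le2\sum_l\Big(\sum_w|Bw|\Big)^2\le2qr. \tag{4}
$$

This bound does not depend on $m$ or $n$, and it is the reason that no design condition is needed.

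For $|a|\le1$, define $P_ax=x\otimes a$. Since $\operatorname{tr}U_l\le q$,

$$
\operatorname{tr}(P_a'\mathcal TP_a)=\sum_l\{\operatorname{tr}(U_l)\,a'U_la+\operatorname{tr}(BU_lB)\,a'BU_lBa\}\le2q. \tag{5}
$$

Finally, $0\preceq R\preceq I$, and the scalar inequality $t+\varepsilon^2\ge2\varepsilon\sqrt t$ gives

$$
R^2\preceq\frac{\mathcal T^{1/2}}{2\varepsilon},\qquad R^2\preceq\frac{\mathcal T}{4\varepsilon^2},\qquad (I-R)\mathcal T(I-R)\preceq\frac{\varepsilon^2}4I. \tag{6}
$$

(i) Symmetrization does not increase the norm. By (6) and (4),

$$
|c|^2\le\operatorname{tr}(\mathsf BR^2\mathsf B)\le(2\varepsilon)^{-1}\operatorname{tr}(\mathsf B\mathcal T^{1/2}\mathsf B)\le qr/\varepsilon .
$$

(ii) Every column $d$ of $D$ satisfies $dd'\preceq\mathcal T$. Hence $|(I-R)d|\le\varepsilon/2$ by (6). Each term in the symmetrization of the $l$th summand is therefore at most $\varepsilon\beta_l/2$ in absolute value.

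For (iii) and (iv), note that $R$ and $\mathsf B$ commute with the swap of tensor factors. So $c(x_{l1},x_{l2},x_{l3},a)$ is an average of terms of the two types

$$
\mathrm I_l(a)=\langle R\mathsf Bd_l,\,x_l\otimes a\rangle,\qquad
\mathrm{II}_l(a)=\langle\mathsf BRd_l,\,x_l\otimes a\rangle .
$$

Here $x_l$ is one of the three columns and $d_l$ is the tensor product of the other two. Both $d_l$ and $\mathsf Bd_l$ are columns of $D$. Moreover $|\mathsf Bd_l|\le\beta_l$ and $\sum_lx_lx_l'\preceq I$. It suffices to bound each type.

(iii) We have $\sum_l|\mathrm I_l(u_l)|\le\sum_l\beta_l\le r$. For type II, absorb signs into the $u_l$. Let $D_0$ have columns $d_l$, and let $E_0$ have columns $x_l\otimes u_l$. Then $E_0E_0'\preceq\sum_lx_lx_l'\otimes I\preceq I$, so

$$
\sum_l|\mathrm{II}_l(u_l)|=\operatorname{tr}(E_0'\mathsf BRD_0)\le\|\mathsf BRD\|_1=\|\mathsf B\mathcal T^{1/2}R\|_1\le2qr .
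$$

(iv) By (5) and $R\mathcal TR\preceq\mathcal T$, summing over all columns $d$ of $D$ gives

$$
\sum_d|P_a'Rd|^2\le2q\qquad(|a|\le1). \tag{7}
$$

Since $\mathrm{II}_l(u)=\langle P_{Bu}'Rd_l,Bx_l\rangle$, Cauchy–Schwarz gives $\sum_l|\mathrm{II}_l(u)|\le\sqrt{2qr}$.

For type I, at most $r/\varepsilon$ indices have $\beta_l>\varepsilon$. By (7), applied to the columns $\mathsf Bd_l$, these indices contribute at most $\sqrt{2qr/\varepsilon}$. By (6) and (5), the other indices contribute at most

$$
\sum_{\beta_l\le\varepsilon}\beta_l|RP_ux_l|\le\sqrt{\varepsilon r}\,\|RP_u\|_F\le\sqrt{\varepsilon r}\,\frac{\sqrt{2q}}{2\varepsilon}.
$$

As $\varepsilon\le1$, both types satisfy (iv). ∎

### 3.2 Decomposing the error

Let $C_{l_1l_2l_3l_4}\in(\mathbb R^q)^{\otimes4}$ be the tensor $c(W_{l_1}\cdot,\dots,W_{l_4}\cdot)$. Define $C^0$ from $c^0$ in the same way. The matrix $W=[W_1,\dots,W_m]$ is a contraction. Therefore Lemma 5(i) and (iii) give

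$$
\sum_{l_1,\dots,l_4}|C_{l_1l_2l_3l_4}|^2\le\frac{qr}\varepsilon,\qquad
\sum_l\Big(\sum_j|C_{lllj}|^2\Big)^{1/2}\le2q^4r. \tag{8}
$$

For the second bound, apply (iii) to each of the $q^3$ choices of three column positions, with $u_l$ chosen to maximize the $l$th term.

Let $H_p^l$ be the entrywise Wick transform of $\eta_l^{\otimes p}$ with respect to $\operatorname{Cov}\eta_l$. Then

$$
EH_1^l=0,\qquad EH_2^l=0,\qquad EH_3^l=\Gamma_l,\qquad EH_4^l=K_l,
$$

where $\Gamma_l$ and $K_l$ are the third and fourth cumulant tensors. These tensors are bounded, and $|H_p^l|\le C(1+|\eta_l|^p)$. The moment–cumulant formula gives

$$
v(B)=2\operatorname{tr}(BVBV)+\sum_l\langle K_l,\,W_l'BW_l\otimes W_l'BW_l\rangle. \tag{9}
$$

The last sum equals $\sum_l\langle K_l,C^0_{llll}\rangle$. Since $V\preceq\sqrt\mu\,I$, formula (9) also shows that

$$
\operatorname{Var}(y'My)\le C\|M\|_F^2\quad\text{for every matrix }M. \tag{10}
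$$

By the chain rule, the Wick transform commutes with the substitution $y=W\eta$. It also factorizes over blocks, because $\operatorname{Cov}\eta$ is block diagonal. Expand $f(W\eta)$ over index quadruples and subtract (9). This gives

$$
\hat v(B;V)-v(B)=T_0+4T_1+T_2+4T_3+T_4,
$$

where

$$
\begin{aligned}
T_0&=\sum_l\langle C_{llll}-C^0_{llll},K_l\rangle,&
T_1&=\sum_{l\ne j}\langle C_{lllj},\Gamma_l\otimes\eta_j\rangle,\\
T_3&=\sum_{l\ne j}\langle C_{lllj},(H_3^l-\Gamma_l)\otimes\eta_j\rangle,&
T_4&=\sum_l\langle C_{llll},H_4^l-K_l\rangle .
\end{aligned}
$$

The term $T_2$ collects the quadruples in which no index occurs more than twice. Each of its summands pairs $C_{l_1l_2l_3l_4}$ with a product of independent factors of the form $H_1^l$ or $H_2^l$.

Our choice of $\varepsilon$ gives $\varepsilon r=\sqrt{r/\varepsilon}=r^{2/3}$. By Lemma 5(ii), $|T_0|\le Cr^{2/3}$.

To bound $T_1$, define $g\in\mathbb R^n$ by

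$$
g'u=\sum_l\langle c(W_l\cdot,W_l\cdot,W_l\cdot,u),\Gamma_l\rangle .
$$

Lemma 5(iv) gives $|g|\le Cr^{2/3}$. Since $T_1=g'y-\sum_l\langle C_{llll},\Gamma_l\otimes\eta_l\rangle$, (8) yields $ET_1^2\le Cr^{4/3}$.

In $T_2$, $T_3$ and $T_4$, each summand is multilinear in independent centered factors, one for each distinct index. Two square-integrable summands are therefore uncorrelated unless they have the same set of indices. At most $4^4$ quadruples share a set.

The factors in $T_2$ have bounded second moments, so (8) gives $ET_2^2\le Cr^{4/3}$. With bounded eighth moments, the same argument applies to $T_3$ and $T_4$. This proves (a).

For (b) and $p=3,4$, split $H_p^l-EH_p^l$ into the centered versions of

$$
H_p^l\mathbf 1\{|\eta_l|\le\lambda\}\quad\text{and}\quad H_p^l\mathbf 1\{|\eta_l|>\lambda\}.
$$

The first has second moment at most $C\lambda^4$. By the orthogonality argument, its contribution to $T_3$ and $T_4$ has $L^2$ norm at most $C\lambda^2r^{2/3}$. The second has $L^1$ norm at most $C\omega(\lambda)$ and is independent of $(\eta_j)_{j\ne l}$. By (8), its contribution has $L^1$ norm at most

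$$
C\omega(\lambda)\sum_l\Big(\sum_j|C_{lllj}|^2\Big)^{1/2}\le C\omega(\lambda)r .
$$

This proves (b).

For (c), the identity $e^{-L_{V+\Delta}/2}=e^{-L_V/2}e^{-L_\Delta/2}$ gives

$$
[f]_{V+\Delta}(y)-[f]_V(y)=-6\langle c,\Delta\otimes(yy'-V)\rangle+3\langle c,\Delta\otimes\Delta\rangle .
$$

By (10) and Lemma 5(i), this has $L^2$ norm at most $Cr^{2/3}(\|\Delta\|_F+\|\Delta\|_F^2)$. The trace term in (3) changes by at most $C\sqrt r\|\Delta\|_F+2\|\Delta\|_F^2$. This proves (c). ∎

## 4. Proof of Theorem 2

The proof uses a higher-order Stein identity, in the spirit of Fathi [13].

**Lemma 6.** *Let $W$ have columns $w_l$ and satisfy $WW'=I_n$. Let the $\xi_l$ be i.i.d. uniform on $[-\sqrt3,\sqrt3]$, and let $g\sim N(0,I_n)$ be independent of them. Put $\Lambda=\sum_{l,j}(w_l'w_j)^4$. Then*

$$
\mathrm{KL}\big(\mathcal L(W\xi+g)\,\|\,N(0,2I)\big)\le\Lambda/4 .
$$

*Proof.* Let $\tau(x)=(3-x^2)^2/24$, so that $0\le\tau\le3/8$ on the interval. At both endpoints, $\tau=\tau'=0$ and $\tau''=1$. Also $\tau'''(x)=x$. Three integrations by parts give, for smooth $F$,

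$$
E[\xi_lF(\xi_l)-F'(\xi_l)]=-E[\tau(\xi_l)F'''(\xi_l)]. \tag{11}
$$

Let $p$ be the density of $Y=W\xi+g$, and put

$$
\phi(x)=x+2\nabla\log p(x)=2E[W\xi\mid Y=x]-x .
$$

Since $W\xi$ is bounded, $\phi$ grows at most linearly and its derivatives of every positive order are bounded. This justifies the integrations by parts below.

Integrating by parts against $p$, and then in $g$, gives

$$
E|\phi(Y)|^2=E[Y'\phi(Y)-2\operatorname{div}\phi(Y)]=E[(W\xi)'\phi(Y)-\operatorname{div}\phi(Y)].
$$

Because $WW'=I$, we have $\operatorname{div}\phi=\sum_l\partial_{w_l}(w_l'\phi)$. Apply (11) to each $\xi_l$, and then integrate by parts three times in $g$:

$$
E|\phi(Y)|^2=-\sum_lE\big[\tau(\xi_l)\,\partial_{w_l}^3(w_l'\phi)(Y)\big]=-E[\Xi'\phi(Y)].
$$

Here

$$
\Xi=\sum_l\tau(\xi_l)h_lw_l,\qquad h_l=(w_l'g)^3-3|w_l|^2w_l'g .
$$

Since $Eh_lh_j=6(w_l'w_j)^3$, we have $E|\Xi|^2\le6(3/8)^2\Lambda\le\Lambda$. Cauchy–Schwarz now gives $E|\phi(Y)|^2\le\Lambda$.

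Let $\gamma$ be the $N(0,2I)$ density. The Gaussian logarithmic Sobolev inequality [14] states that $\mathrm{KL}(p\|\gamma)\le E_p|\nabla\log(p/\gamma)|^2$. Since $\nabla\log(p/\gamma)=\phi/2$, the lemma follows. ∎

Let $b=\lceil n^{1/3}\rceil\ge2$, and take $W=b^{-1/2}[O_1,\dots,O_b]$ with independent Haar orthogonal matrices $O_i$. Then $WW'=I$ and $|w_l|^2=1/b$. The inner product of two independent uniform unit vectors has fourth moment $3/\{n(n+2)\}$. Hence

$$
E\Lambda\le n/b^3+3/b^2<2 .
$$

Fix a realization with $\Lambda\le2$, and set $Z=\binom W0$, with $n$ zero rows. Then

$$
A_\theta(h)=\operatorname{diag}\big(\tfrac12(h_0+h_1)I_n,\ h_0I_n\big),
$$

so $r(\theta)=n$. The last $n$ observations are independent of the first $n$ and have the same law under $P_0$ and $P_1$. Lemma 6 and Pinsker's inequality give

$$
\mathrm{TV}(P_0,P_1)\le\sqrt{\Lambda/8}\le\tfrac12 .
$$

The score for $\sigma_1^2$ is $\frac18\sum_{i\le n}Y_i^2$ minus a constant. The uniform law has fourth cumulant $-6/5$, and $\sum_l|w_l|^4=n/b$. So (9) gives

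$$
\frac{I_1}{I_0}=\frac{8n-6n/(5b)}{8n}=1-\frac3{20b}.
$$

The two events $\{|\hat I/I_j-1|<3/(40b)\}$, $j=0,1$, are therefore disjoint. The probabilities of their complements, under $P_0$ and $P_1$ respectively, sum to at least $1-\mathrm{TV}(P_0,P_1)\ge1/2$. Finally, $b\le2n^{1/3}$ implies $3/(40b)\ge n^{-1/3}/30$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Write $y$, $G$, $S$ and $r$ for the values at the true parameter.

### 5.1 Asymptotic normality of the score

Central limit theorems of this kind are classical [1, 15]. We give a short replacement proof that covers vector effects under Assumption A.

We have $y=U\xi$ with $UU'=I$, where $\xi$ stacks the blocks $\xi_l$. For $|h|_\theta=1$, put $M=U'A_\theta(h)U$. Then $\|M\|_F=1$ and $\|M\|\le r^{-1/2}$. Also

$$
\Phi:=2h'S=\sum_l\langle M_{ll},\xi_l\xi_l'-I\rangle+\sum_{l\ne j}\xi_l'M_{lj}\xi_j .
$$

Its variance is

$$
v=\sum_l\operatorname{Var}(\xi_l'M_{ll}\xi_l)+2\sum_{l\ne j}\|M_{lj}\|_F^2 .
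$$

By Assumption A, $v$ is bounded above and away from zero. Hence

$$
C^{-1}G\preceq\mathcal I\preceq CG. \tag{12}
$$

The variable $\Phi$ is affine in each $\zeta_l=(\xi_l,\xi_l\xi_l'-I)$. Replace the $\zeta_l$ one at a time by independent centered Gaussian vectors with the same covariances. Put $a_l^2=\sum_j\|M_{lj}\|_F^2$, so that $\sum_la_l^2=1$ and $a_l^2\le q/r$.

At step $l$, the part of $\Phi$ that involves $\zeta_l$ is

$$
\Phi_l=\langle M_{ll},\zeta_l^{(2)}\rangle+2\zeta_l^{(1)\prime}\sum_{j\ne l}M_{lj}\zeta_j^{(1)} .
$$

The second term has fourth moment at most $Ca_l^4$. Together with Assumption A, this makes the variables $\Phi_l^2/a_l^2$ with $a_l>0$ uniformly integrable, both before and after replacement.

Given the other blocks, replacement preserves the first two moments of $\Phi_l$. By Taylor's theorem, the total change in $Ee^{it\Phi}$ is therefore at most

$$
C_t\sum_lE\min(\Phi_l^2,|\Phi_l|^3)=o(1),
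$$

where the sum includes both versions of each $\Phi_l$.

After replacement, diagonalization writes $\Phi$ as $\sum_i\{\lambda_i(g_i^2-1)+b_ig_i\}$, with independent standard normal $g_i$. Here $\max_i|\lambda_i|\le2\|M\|\to0$ and $\sum_i(2\lambda_i^2+b_i^2)=v$. Lyapunov's theorem gives $\Phi/\sqrt v\Rightarrow N(0,1)$.

This holds for every sequence $h$. By the Cramér–Wold device,

$$
\mathcal I^{-1/2}S\Rightarrow N(0,I_k). \tag{13}
$$

### 5.2 The estimator at nearby deterministic points

Fix $\rho$, and let $\mathfrak B_\rho=\{\vartheta:|\vartheta-\theta|_\theta\le\rho\}$. For $\vartheta\in\mathfrak B_\rho$, put $\Delta=A_\theta(\vartheta-\theta)$ and $F=I+\Delta$. Then $\|\Delta\|\le\rho r^{-1/2}$, so eventually $\mathfrak B_\rho\subset\Theta^+$.

We have $A_\vartheta(h)=OA_\theta(h)O'$, where $O=V(\vartheta)^{-1/2}V(\theta)^{1/2}$ has singular values $1+O(r^{-1/2})$. Thus $|\cdot|_\vartheta$, $G(\vartheta)$ and $r(\vartheta)$ agree with their values at $\theta$ up to factors $1+O(r^{-1/2})$, uniformly on $\mathfrak B_\rho$.

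Construct $\bar\Sigma_t$ and $W_{ti}$ at $\vartheta$. First-order optimality of $\log\det$ gives $\operatorname{tr}(\bar\Sigma_t^{-1}\Sigma)\le q_t$ for every feasible $\Sigma$. For the true $\Sigma_t$, the matrix $\Sigma_t/2$ is feasible, because $V_t(\Sigma_t)\preceq V(\theta)\preceq2V(\vartheta)$. Hence $\Sigma_t\preceq2q\bar\Sigma_t$. It follows that

$$
y_\vartheta=\sum_{t,i}W_{ti}\eta_{ti},\qquad
\eta_{ti}=\sqrt{s+1}\,\bar\Sigma_t^{-1/2}\Sigma_t^{1/2}\xi_{ti},\qquad |\eta_{ti}|\le C|\xi_{ti}| .
$$

This is model (2), and $\|\operatorname{Cov}y_\vartheta-I\|_F=|\theta-\vartheta|_\vartheta\le2\rho$.

The nonzero matrices $B_i\pm B_j$ have bounded Frobenius norm and effective rank at least $r(\vartheta)$. Apply Theorem 1(b) with $\lambda=r^{1/12}$, together with Theorem 1(c). Uniformly over $\vartheta\in\mathfrak B_\rho$,

$$
E\big\|\hat J(\vartheta)-\operatorname{Cov}\{G(\vartheta)^{-1/2}S(\vartheta)\}\big\|\to0 .
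$$

With $A=A_\theta(h)$, the difference $h'S(\vartheta)-h'S$ equals $\frac12y'(F^{-1}AF^{-1}-A)y$ plus a constant. By (10), its variance is $O(|h|_\theta^2/r)$. Combining this with (12) gives

$$
\sup_{\vartheta\in\mathfrak B_\rho}E\big\|\mathcal I^{-1/2}\hat{\mathcal I}(\vartheta)\mathcal I^{-1/2}-I\big\|\to0. \tag{14}
$$

With bounded eighth moments, Theorem 1(a) makes the left side $O(r^{-1/3})$.

Taking $\vartheta=\theta$ and using (13) proves Theorem 3(a), with its rate.

### 5.3 Estimated parameters

For $A=A_\theta(h)$ with $\|A\|_F=1$, differentiation gives

$$
-h'\nabla^2\ell(\vartheta)h=|F^{-1/2}AF^{-1}y|^2-\tfrac12\|F^{-1/2}AF^{-1/2}\|_F^2. \tag{15}
$$

Let $A_1,\dots,A_k$ be a Frobenius-orthonormal basis of the range of $A_\theta$. Each $y'A_iA_jy$ has mean $\delta_{ij}$ and, by (10), variance $O(1/r)$. Hence $|Ay|^2=1+o_P(1)$, uniformly over these $A$.

In particular, $|\Delta y|=O_P(1)$ uniformly on $\mathfrak B_\rho$. Therefore

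$$
|AF^{-1}y-Ay|=|AF^{-1}\Delta y|=O_P(r^{-1/2}).
$$

So (15) equals $\frac12+o_P(1)=h'Gh+o_P(1)$, uniformly in $h$ and $\vartheta$. Integrating gives

$$
\sup_{\vartheta\in\mathfrak B_\rho}\big|G^{-1/2}\{S(\vartheta)-S+G(\vartheta-\theta)\}\big|=o_P(1). \tag{16}
$$

On the boundary of $\mathfrak B_\rho$, it follows that

$$
\ell(\vartheta)-\ell(\theta)\le\rho|G^{-1/2}S|-\rho^2/4+o_P(1).
$$

By (12), $G^{-1/2}S=O_P(1)$. For large $\rho$, the function $\ell$ thus has an interior local maximum in $\mathfrak B_\rho$ with limiting probability arbitrarily close to one. This gives a rate-consistent root.

For either choice of $\hat\theta$ in Theorem 3(b), (16) gives $|\hat\theta-\theta-G^{-1}S|_\theta=o_P(1)$. By (12) and (13),

$$
\Omega^{-1/2}(\hat\theta-\theta)\Rightarrow N(0,I_k).
$$

The inequality $d(\hat\theta,\theta^*)\le1$ implies $|\theta^*-\hat\theta|_{\hat\theta}\le e-1$. So $\theta^*$ is rate-consistent.

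On $\mathfrak B_\rho$ we have $d(\vartheta_1,\vartheta_2)=(1+o(1))|\vartheta_1-\vartheta_2|_\theta$. A volume comparison in $\mathbb R^k$ shows that $\mathcal N\cap\mathfrak B_\rho$ has a bounded number of points. Sum (14) over these points, and then let $\rho$ grow. This gives

$$
\mathcal I^{-1/2}\hat{\mathcal I}(\theta^*)\mathcal I^{-1/2}-I=o_P(1),
$$

and the error is $O_P(r^{-1/3})$ with bounded eighth moments.

Finally, $G^{-1/2}G(\theta^*)G^{-1/2}=I+O_P(r^{-1/2})$. By (12), the same error bounds therefore hold for $\Omega^{-1/2}\hat\Omega\Omega^{-1/2}-I$. Slutsky's theorem completes the proof of Theorem 3. ∎

### 5.4 Proof of Corollary 4

**(2) implies (3).** Fix $\theta\in\Theta^\circ$. For a constant depending only on $\theta$,

$$
C^{-1}V(\theta^\circ)\preceq V(\theta)\preceq CV(\theta^\circ),\qquad \|A_\theta(h)\|\le C|h|. \tag{17}
$$

Thus $G(\theta)$ and $G(\theta^\circ)$ are comparable, and $r(\theta)$ is at least a constant multiple of $\lambda_{\min}G(\theta^\circ)$. So $r(\theta)\to\infty$.

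Take Rao's minimum norm quadratic unbiased estimator

$$
\tilde\theta=\theta^\circ+G(\theta^\circ)^{-1}S(\theta^\circ).
$$

It is unbiased because $ES(\theta^\circ)=G(\theta^\circ)(\theta-\theta^\circ)$. By (10) and (17), $\operatorname{Cov}S(\theta^\circ)\preceq CG(\theta^\circ)$. Hence $\tilde\theta$ is rate-consistent. Now apply Theorem 3(b), and note that $\Omega\preceq CG^{-1}\to0$.

The rate-consistency of $\tilde\theta$ used only the first comparison in (17). It therefore also holds at boundary points where that comparison holds.

**(3) implies (1).** The estimator in (3) is consistent, and Gaussian effects satisfy Assumption A.

**(1) implies (2).** Suppose that (2) fails. Along a subsequence, there are Euclidean unit vectors $h$ with $|h|_{\theta^\circ}$ bounded. Choose a small ball $\mathcal U$ about $\theta^\circ$ and a small fixed $\delta>0$ with two properties: the $\delta$-neighborhood $\mathcal U_\delta$ lies in $\Theta^\circ$, and $|\delta h|_\theta\le1/2$ for all $\theta\in\mathcal U$.

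For $\|\Delta\|\le1/2$,

$$
\mathrm{KL}\big(N(0,I+\Delta)\,\|\,N(0,I)\big)=\tfrac12\{\operatorname{tr}\Delta-\log\det(I+\Delta)\}\le\tfrac12\|\Delta\|_F^2 .
$$

By Pinsker's inequality, the Gaussian laws of $z$ at $\theta$ and $\theta+\delta h$ are within $1/4$ in total variation.

For any estimator, put $e(\theta)=P_\theta(|\hat\theta-\theta|\ge\delta/2)$. Then $e(\theta)+e(\theta+\delta h)\ge3/4$ on $\mathcal U$. Hence $\int_{\mathcal U_\delta}e$ stays bounded away from zero along the subsequence. Under (1), this integral tends to zero by dominated convergence, which is a contradiction. ∎

## 6. Scope

The mean and covariance model in (1) must be correctly specified. The number of variance parameters and the dimension of each effect are fixed. The estimator uses the design matrices themselves, not only the covariance kernels that they generate, and it need not be positive definite in small samples. The rate $r^{-1/3}$ is optimal over all designs; particular designs can permit faster rates.
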